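\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\sQ}{{}^*\mathbf{Q}}
\newcommand{\sZ}{{}^*\mathbf{Z}}
\newcommand{\sQb}{{}^*\overline{\mathbf{Q}}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oL}{\overline{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
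\newtheorem{notation}[lemma]{Notation}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Elliptic surfaces of positive rank]{The number of elliptic surfaces over $\Q$ with positive Mordell-Weil rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Consider the elliptic curves $y^2=x^3+A(t)x+B(t)$, where $A,B\in\Z[t]$ have degrees $m,n$ and heights at most $M^2,M^3$. Kloosterman showed that those of positive rank over $\Q(t)$ form a thin set, which proves Cowan's conjecture. We show that their proportion is $O(M^{4-23n/12+\eps})$, and that the constant $23/12$ is optimal. This is unconditional unless $6\mid n$ and $3m\le 2n$. In that case we deduce it from the Rank Hypothesis, and prove a weaker bound unconditionally. For $n$ even and $5m\geq 8n+112$ we obtain an asymptotic formula.
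\end{abstract}
\maketitle

\section{Introduction}
Cowan \cite{Cowan} predicted that a typical elliptic curve over $\Q(t)$ has rank zero. Write $\mu$ for the Mahler measure, put $P_d(M)=\{p\in\Z[t]\mid \deg p=d,\ \mu(p)<M\}$, and for positive integers $m,n$ let $S_{m,n}(M)$ be
\[\left\{E_{A,B}:y^2=x^3+Ax+B \ \left|\ A\in P_m(M^2),\ B\in P_n(M^3),\ 4A^3+27B^2\neq0\right.\right\}.\]
This set has $\asymp M^{2m+3n+5}$ elements. Let $N_{m,n}(M)$ be the number of them that have positive rank over $\Q(t)$.

\begin{conjecture}[Cowan]
The average rank over $\Q(t)$ of the curves in $S_{m,n}(M)$ tends to zero as $M\to\infty$.
\end{conjecture}

The case $m,n\le2$ is due to Battistoni, Bettin and Delaunay \cite{BBD}. Kloosterman \cite{Klo} settled all cases. Building on \cite{And,MauPoo}, he proved that in a family of elliptic surfaces the Mordell-Weil group specializes bijectively outside a sparse set. It follows that the curves counted by $N_{m,n}(M)$ form a thin set. (Both papers allow $\deg p\le d$. We use Cowan's original definition.)

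Thinness alone cannot bound the proportion by less than about $M^{-1}$, since this is the density of the thin set where $A(0)$ is a square. The obvious construction gives far fewer curves. If $3m\le2n$, choose $x$ of degree $n/3$ and height $M$, choose $y$ of degree $n/2$ and height $M^{3/2}$, and solve for $B$. For each $A$ this yields about $M^{13n/12}$ of the roughly $M^{3n}$ possible $B$. We show that this is the true exponent, up to a bounded additive constant.

Put $\kappa=\max(m/4,n/6)$. Call $(m,n)$ \emph{exceptional} if $6\mid n$ and $3m\le2n$. Implied constants may depend on $m$, $n$ and $\eps>0$.

\begin{theorem}\label{thmMain}
Suppose that $(m,n)$ is not exceptional. Then
\[N_{m,n}(M)\ll M^{2m+2+\beta+\eps},\]
where
\[\beta=\max\left\{\tfrac32\lfloor n/2\rfloor+\tfrac32,\ \ \tfrac54(n-\kappa)+7,\ \ \tfrac32n-\tfrac52\kappa+7\right\}\le\tfrac{13}{12}n+7.\]
If moreover $3m\le 2n$ and $n\ge3$, then
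\[M^{2m+\frac{13}{12}n-5}\ll N_{m,n}(M)\ll M^{2m+\frac{13}{12}n+9+\eps}.\]
\end{theorem}

If $m$ is large compared to $n$, then almost all curves of positive rank have a point with $x=0$.

\begin{theorem}\label{thmAsy}
Let $n$ be even and $5m\ge8n+112$. Then
\[N_{m,n}(M)=\tfrac12\,\#P_m(M^2)\,\#P_{n/2}(M^{3/2})\left(1+O(M^{-3/2+\eps})\right).\]
The main term is the number of curves for which $B$ is a square.
\end{theorem}

For exceptional pairs our method needs the \emph{Rank Hypothesis}, which states that the rank of an elliptic curve over $\Q$ of conductor $N$ is $o(\log N)$. It follows from the Birch and Swinnerton-Dyer conjecture together with the generalized Riemann hypothesis, see \cite{HT}.

\begin{theorem}\label{thmExc}
Let $(m,n)$ be exceptional. Then
\[M^{2m+\frac{13}{12}n-5}\ll N_{m,n}(M)\ll M^{2m+\frac52n+\frac{13}2+\eps}.\]
If the Rank Hypothesis holds, then so does the upper bound of Theorem~\ref{thmMain}.
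\end{theorem}

For non-exceptional pairs no curve in $S_{m,n}(M)$ is constant, so the rank is bounded in terms of $m$ and $n$ \cite[Section 3]{Klo}. We obtain a quantitative form of Cowan's conjecture.

\begin{corollary}
If $(m,n)$ is not exceptional, then the average rank of $S_{m,n}(M)$ is $O(M^{4-\frac{23}{12}n+\eps})$. The constant $23/12$ cannot be increased.
\end{corollary}

These results do not determine the exponent for all $(m,n)$. For exceptional pairs the sharp bound is conditional. For $3m\le2n$ an additive constant is left open. For $\frac58m<n<\frac32m$, and for odd $n<m$, we have no matching lower bound.

The proof has two parts. We first reduce to curves having a section of bounded degree. For this we follow Ellenberg, Lawrence and Venkatesh \cite{ELV}, who combine the determinant method on \'etale covers with the invariant cycle theorem. The use of the latter theorem for N\'eron-Severi groups is as in \cite{And,MauPoo}.

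The second part is the main one. We fix $A$ and reveal the Taylor coefficients at $t=\infty$ of $B$ and of the section $(x,y)$, one pair at a time. The $2$-form $dx\wedge dy$ on the space of sections is a polynomial in $t$. Its coefficients are integral and of size $M^{5/2}$ in a suitable sense, whatever the height of the section. We deduce that each pair has on average at most $M^{5/2}$ possible values. When the form vanishes, the section is confined to a curve, which we analyse directly. The derivations used to measure $dx\wedge dy$ are the monotone derivations of \cite{ADH}. They are dual to Temkin's K\"ahler seminorm \cite{Tem}. We do the bookkeeping with Hrushovski's coarse dimension \cite{Hru}.

Section~\ref{secCount} contains the counting tools. In Section~\ref{secFam} we bound the degree of the section and study $dx\wedge dy$. In Section~\ref{secCow} we prove the three theorems.

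\section{Counting with derivations}\label{secCount}

\begin{notation}
Fix a non-principal ultrafilter on the natural numbers and integers $M_\nu\to\infty$. Let $\sZ\subset\sQ\subset\sQb$ be the ultrapowers and let $M\in\sZ$ be the class of $(M_\nu)$. Constants and degrees of polynomials are always standard. Definability refers to a countable language containing the ring operations, the subset $\Z$, an enumeration of the field $\overline\Q$, a fixed extension to $\overline\Q$ of each absolute value, and the set of curves to be counted.

The elements of $\sQ$ of height $M^{O(1)}$ form a field $K$, which is algebraically closed in $\sQ$. A \emph{base field} is a finitely generated subfield $F\subset K$ containing $M$. Its algebraic closure in $\sQb$ is denoted $\oF$.
\end{notation}

\begin{definition}
For a tuple $a$ in $K$, let $\delta(a/F)$ be the infimum of the standard part $\st\log_M\#X$, taken over the $F$-definable sets $X$ containing $a$. Put $\delta(a)=\delta(a/\Q(M))$. For a base field $F$ let $\delta(F)=\delta(a)$, where $a$ generates $F$.
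\end{definition}

The number $\delta(a/F)$ does not increase with $F$, it vanishes if $a$ is algebraic over $F$, and
\[\delta(a,b/F)=\delta(a/F)+\delta(b/F(a)).\]
Every nonempty $F$-definable set $X$ of tuples in $K$ contains an $a$ with $\delta(a/F)=\st\log_M\#X$. See \cite{Hru} or \cite[Section 2]{BB}. The continuity assumption made there holds because cardinalities are definable in arithmetic.

We will use three known estimates.

\begin{lemma}\label{lemKnown}
Let $F$ be a base field.
\begin{enumerate}
\item Let $Y/F$ be a geometrically irreducible projective variety of dimension $d\geq1$ and degree $r$, and let $y\in Y(K)$ have height at most $M^h$. For every $\eps>0$ the point $y$ lies on a hypersurface not containing $Y$, whose coefficients $c$ lie in $K$ and satisfy $\delta(c/F)\le h(d+1)r^{-1/d}+\eps$.
\item Let $G\in F[T,X]$ be absolutely irreducible, of degree $\ell\ge1$ in $X$. If $a\in\sZ$, $a=O(M^3)$ and $G(a,X)$ has a root in $K$, then $\delta(a/F)\le3/\ell$.
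\item Let $E/F$ be an elliptic curve, the class of curves $E_\nu/\Q$ of rank $o(\log M_\nu)$. Then $\delta(P/F)=0$ for all $P\in E(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The points of height at most $H$ on such a variety over $\Q$ lie on $O(H^{(d+1)r^{-1/d}+\eps})$ proper hypersurface sections of bounded degree, uniformly in the variety (\cite{Bro}, see also \cite[Section 2]{ELV}). By Cramer's rule the equations can be chosen of height $H^{O(1)}$.

(2) We may assume that $G$ has integral coefficients and is monic in $X$. Then the root is an integer of size at most $H_2=M^{O(1)}$. By \cite[Theorem 1]{BHB}, an absolutely irreducible plane curve has $O(W^\eps\exp(\log H_1\log H_2/\log W))$ integral points in a box with sides $H_1,H_2$, uniformly in the coefficients. Here $W$ is the largest value at $(H_1,H_2)$ of a monomial of the equation. In our case $W\ge H_2^\ell$.

(3) For every $q\geq1$, a smooth plane cubic of rank $r$ has $O(q^{r+2}H^{2/(3q^2)}\log^2H)$ rational points of height at most $H$, uniformly in the cubic \cite[Theorem 1]{HT}.
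\end{proof}

\begin{notation}
Let $F\subset L$ be base fields. Let $S$ consist of the infinite place and the (nonstandard) primes dividing some nonzero element of $F\cap\sZ$. We say that $S$ is \emph{defined over $F$}. Note that $\#S=o(\log M)$. Put $M_v=M$ for $v=\infty$ and $M_v=1$ otherwise.

For $v\in S$ and $a,b\in\sQb$ write $a\preceq b$ if $|a|_v\le C|b|_v$ for some standard $C$. This defines a Krull valuation of residue characteristic zero, also for $v=\infty$. Let $\Omega_v$ be a spherically complete extension of this valued field. A derivation $D:\oL\to\Omega_v$ is \emph{contracting} if $Da\preceq a$ for all $a$. It is \emph{over $F$} if it vanishes on $F$. For a finite set $\Pi\subset\oL$ put $\dist_v(a,\Pi)=\min_{c\in\Pi}|a-c|_v$.
\end{notation}

\begin{lemma}\label{lemExt}
Let $a\in\oL$, and let $r\in\sQb$ be nonzero with $r\preceq a-c$ for all $c\in\oF$. Then there is a contracting derivation over $F$ with $Da=r$.
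\end{lemma}
\begin{proof}
The condition $Db\preceq b$ is preserved under products and quotients. Hence $r\,d/da$ is contracting on $\oF(a)$. It remains to extend a contracting derivation from a subfield $L'$ in two cases.

First consider $\overline{L'}$. The valuation ring of the strict henselization $L''$ of $L'$ is ind-\'etale over that of $L'$, so $D$ maps it into the valuation ring of $\Omega_v$. Every element of $L''$ is a unit times an element of $L'$, so $D$ is contracting on $L''$. As the residue characteristic is zero, a finite extension of $L''$ has a basis of radicals whose values are distinct modulo the value group of $L''$. Hence $D$ is contracting on $\overline{L'}$.

Next let $L'$ be algebraically closed and let $b\notin L'$. The balls $\{y\mid y-Dc\preceq b-c\}$, for $c\in L'$, meet pairwise because $Dc-Dc'\preceq c-c'$. Choose $Db$ in their intersection. Then $D$ is contracting on $L'(b)$.
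\end{proof}

\begin{lemma}\label{lemComp}
Let $F_1,F_2\subset L$ be base fields, $a_1,a_2\in\oL$, $u\in L$, and let $S'\subset S$ be internal. Suppose that
\[u\,D_1a_1\,D_2a_2\preceq M_v^{5/2}\]
for all $v\in S'$ and all contracting derivations $D_i$ over $F_i$. Then there are finite sets $\Pi_i\subset\overline{F_i}$ and a constant $C$ such that for all $v\in S'$
\[|u|_v\dist_v(a_1,\Pi_1)\dist_v(a_2,\Pi_2)\le CM_v^{5/2}.\]
\end{lemma}
\begin{proof}
Suppose not. The fields $\overline{F_i}$ are countable and ultraproducts are countably saturated. Hence there are $v\in S'$ and $r_1,r_2\in\sQb$ such that $|r_i|_v\le|a_i-c|_v$ for all $c\in\overline{F_i}$, and $|ur_1r_2|_v>CM_v^{5/2}$ for all $C$. Lemma~\ref{lemExt} gives contracting $D_i$ with $D_ia_i=r_i$, a contradiction.
\end{proof}

\begin{definition}
The \emph{radius} of an $S$-integer $a\in K$ over $F$ is
\[\rho(a/F)=\inf_{\Pi}\ \st\sum_{v\in S}\log_M\dist_v(a,\Pi),\]
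where $\Pi$ runs through the nonempty finite subsets of $\oF$.

The \emph{position} of $a\in\oL$ relative to $\Pi$ records, for each $v\in S$, an element of $\Pi$ nearest to $a$ and the number $\lceil\log_2\dist_v(a,\Pi)\rceil\in\sZ\cup\{-\infty\}$.
\end{definition}

For $c\in\Pi$ with $c\neq a$, the element $a-c$ has bounded degree over $\sQ$ and height $M^{O(1)}$. Hence $\sum_{v\in S}\bigl|\log|a-c|_v\bigr|=O(\log M)$. Since $\#S=o(\log M)$, the position of $a$ lies in an $F$-definable set of size $M^{o(1)}$. It is therefore coded by an integer $q$ with $\delta(q/F)=0$.

\begin{lemma}\label{lemRad}
For an $S$-integer $a\in K$ we have $\delta(a/F)\le\max(0,\rho(a/F))$.
\end{lemma}
\begin{proof}
Two $S$-integers with the same position as $a$ differ at $v\in S$ by at most $4\dist_v(a,\Pi)$. Hence there are at most $1+\prod_{v\in S}4\dist_v(a,\Pi)$ of them.
\end{proof}

\begin{definition}
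A pair $(f,g)\in K^2$ is \emph{degenerate} over $F$ if it lies on a line whose coefficients $c\in K^3$ satisfy $\delta(c/F)=0$.
\end{definition}

If $(f,g)$ is nondegenerate then $\delta(f/F)>0$. In particular $f$ is transcendental over $F$.

\begin{proposition}\label{prpStep}
Let $f_0,g_0,f_1,g_1\in L$ be $S$-integers, let $u\in F$ be an $S$-unit and put $F'=F(f_0,g_0)$. Suppose that for all $v\in S$ and all contracting derivations $D_1,D_2$ over $F$ we have
\begin{align}
u(D_1f_0\,D_2g_0-D_1g_0\,D_2f_0)&\preceq M_v^{5/2},\label{eqA}\\
u(D_1f_0\,D_2g_1-D_1g_0\,D_2f_1)&\preceq M_v^{5/2}\quad\text{if $D_2$ is over $F'$.}\label{eqB}
\end{align}
Assume that $(f_0,g_0)$ is nondegenerate over $F$.
\begin{enumerate}
\item We have $\delta(f_0,g_0/F)\le\max(\frac52,\rho(f_0/F))$.
\item If $(f_1,g_1)$ is nondegenerate over $F'$, then
\[\delta(f_1,g_1/F')\le\tfrac52+\rho(f_1/F')-\rho(f_0/F).\]
\end{enumerate}
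\end{proposition}
\begin{proof}
(1) Take $D_2$ over $F(f_0)$ in \eqref{eqA}. Lemma~\ref{lemComp} and the product formula give $\rho(f_0/F)+\rho(g_0/F(f_0))\le\frac52$. Now apply Lemma~\ref{lemRad} to $f_0$ over $F$ and to $g_0$ over $F(f_0)$.

(2) We show that at each place $(f_1,g_1)$ lies in a thin parallelogram. Taking $D_1$ over $F(f_0)$ in \eqref{eqB}, we find finite sets $\Pi\subset\overline{F(f_0)}$ and $\Pi'\subset\overline{F'}$ with
\begin{equation}\label{eqC}
|u|_v\dist_v(g_0,\Pi)\dist_v(f_1,\Pi')\le CM_v^{5/2}\qquad(v\in S).
\end{equation}
Given $\eps>0$, enlarge $\Pi'$ so that $\prod_{v\in S}\dist_v(f_1,\Pi')\le M^{\rho(f_1/F')+\eps}$.

For $c\in\Pi$ put $\theta_c=dc/df_0\in\overline{F(f_0)}$ and $h_c=g_1-\theta_cf_1$. Let $c=c(v)\in\Pi$ be nearest to $g_0$ at $v$. For contracting $D_1$ over $F$ and $D_2$ over $F'$ we have
\[D_1f_0\,D_2h_c=(D_1f_0\,D_2g_1-D_1g_0\,D_2f_1)+D_1(g_0-c)\,D_2f_1.\]
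Here $D_1(g_0-c)\preceq g_0-c$, and $D_2f_1\preceq f_1-c'$ for all $c'\in\Pi'$. So \eqref{eqB} and \eqref{eqC} give $u\,D_1f_0\,D_2h_c\preceq M_v^{5/2}$. Apply Lemma~\ref{lemComp} to each of the sets $\{v\mid c(v)=c\}$. We obtain finite sets $\Pi_1\subset\oF$ and $\Pi_2\subset\overline{F'}$ with
\begin{equation}\label{eqD}
|u|_v\dist_v(f_0,\Pi_1)\dist_v(h_{c(v)},\Pi_2)\le CM_v^{5/2}\qquad(v\in S).
\end{equation}

Let $X$ be the set of pairs of $S$-integers $(f,g)$ such that $f$ has the position of $f_1$ relative to $\Pi'$, and each $g-\theta_cf$ has the position of $h_c$ relative to $\Pi_2$. It contains $(f_1,g_1)$ and is definable over $F'(q)$ for some $q$ with $\delta(q/F')=0$. By nondegeneracy $X$ is not contained in a line. The determinant of two differences of points of $X$ has $v$-adic absolute value at most
\[\Delta_v=32\dist_v(f_1,\Pi')\dist_v(h_{c(v)},\Pi_2).\]
Hence these differences generate a lattice of covolume at least $\prod_{v\in S\setminus\{\infty\}}\Delta_v^{-1}$, and the convex hull of $X$ has area $O(\Delta_\infty)$. By Pick's theorem $\#X=O(\prod_{v\in S}\Delta_v)$. By \eqref{eqD} this is at most $M^{5/2+\rho(f_1/F')-\rho(f_0/F)+2\eps}$.
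\end{proof}

\section{Families of elliptic surfaces}\label{secFam}

\begin{notation}
Let $w_\nu=(A_\nu,B_\nu)$ define curves in $S_{m,n}(M_\nu)$ of positive rank. Let $w=(A,B)$ be their class, and let $E=E_{A,B}$ over $K(t)$. We identify a polynomial or rational function with its tuple of coefficients. Put $k=\lceil\kappa\rceil$. In this section we assume that the $j$-invariant of $E$ is nonconstant.
\end{notation}

The degrees of the sections of $E_{w_\nu}$ may be unbounded, so $E(K(t))$ could be finite. We show that this happens only for small $\delta(w)$.

\begin{proposition}\label{prpBounded}
If $\delta(w)>3k+\min(\frac32m,n)+\frac{13}2$, then $E(K(t))$ contains a point of infinite order.
\end{proposition}
\begin{proof}
For $\eps>0$ let $d_\eps$ be the minimum of $\trdeg F(w)/F$ over the base fields with $\delta(F)\le\eps$. This is monotone and bounded, so there is an $\eps<\frac12$ with $d_\eps=d_{2\eps}=:d$. Choose $F$ realizing $d_\eps$. Then $\delta(w)\le\eps+3d$, and therefore
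\begin{equation}\label{eqd}
d>k+2+\min(m/2,n/3).
\end{equation}
Let $L$ be the algebraic closure of $F(w)$ in $K$.

\emph{Step 1: $\oF L$ is finite over $\oF(w)$.} Let $\xi\in L$ have degree $r$ over $\oF(w)$ and height at most $M^C$, with $C$ a positive integer. The Zariski closure over $\oF$ of $(w,\xi)\in\Ps^{m+n+2}\times\Ps^1$ is defined over a finite extension of $F$ in $K$. Embed it by $\cO(C,1)$. Its degree is at least $rC^d$ and the point has height at most $M^{5C}$. If $5(d+1)r^{-1/d}<\eps$, then Lemma~\ref{lemKnown}(1) gives $d_{2\eps}<d$. Hence $r$ is bounded, and the claim follows from the primitive element theorem.

\emph{Step 2: an invariant class.} The minimal elliptic surface $X$ of $E$ over $\Q(w)$ spreads out to a smooth projective family over a $\Q$-variety $\cB$ with generic point $w$. We may assume that the configuration of singular fibers is constant \cite[Section 2]{Klo}. The orthogonal complements of the trivial lattices in $H^2(\,\cdot\,,\Z_2(1))$ form a lisse sheaf $V$ on $\cB$.

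For almost all $\nu$ we have $w_\nu\in\cB(\Q)$. By the Shioda-Tate isomorphism \cite[Theorem 6.5]{SS}, the stalk $V_{w_\nu}$ contains a primitive Galois invariant vector. So for every $i$, the finite \'etale cover of $\cB$ parametrizing primitive vectors of $V/2^iV$ has a rational point over $w_\nu$. It then has a $\sQ$-point over $w$, and this point is defined over $L$. By compactness there is a nonzero $c\in V_w$ fixed by $\Gal(\oL/L)$.

\emph{Step 3: Hodge theory.} By Step 1 there is a smooth variety $Y/\oF$ with function field $\oF L$, over which $X$ extends to a smooth projective family $\cX\to\Ps^1\times Y\to Y$. Embed $\oL$ in $\C$. The generic point of $Y$ becomes a point $y\in Y(\C)$. Let $I\subset H^2(\cX_y,\Q)$ be the monodromy invariant part, so that $c\in I\otimes\Q_2(1)$. By \cite[Th\'eor\`eme 4.1.1]{Del}, $I$ is the image of $H^2$ of a smooth compactification of $\cX$.

Suppose that $I$ is of type $(1,1)$. Then $I$ is spanned by divisor classes. Hence $\Gal(\oL/L)$ fixes a nonzero element of $\NS(X_{\oL})\otimes\Q$ orthogonal to the trivial lattice. So $E(L(t))$ has positive rank and we are done.

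Otherwise there is a closed holomorphic $2$-form $\Xi$ on $\cX$ which is nonzero on $\cX_y$. We show that this contradicts \eqref{eqd}. Let $\cL$ be the conormal bundle of the zero section. It has degree at most $k$ on $\Ps^1\times\{y\}$. Contracting $\Xi$ with vertical vectors along the zero section gives a holomorphic $1$-form $\alpha$ on $\Ps^1\times Y$ with values in $\cL$, and $\alpha(\partial_t)$ is nonzero on $\Ps^1\times\{y\}$. Integrating $\Xi$ over a local basis of $1$-cycles of the smooth elliptic fibers gives closed forms $\omega_1\alpha$ and $\omega_2\alpha$, where $\omega_1,\omega_2$ are the periods. Hence $\alpha\wedge d(\omega_2/\omega_1)=0$, that is, $\alpha\wedge dj=0$.

Thus the kernel of the map $T_yY\to H^0(\Ps^1\times\{y\},\cL)$ defined by $\alpha$ consists of derivations $D$ with $Dj=0$. These satisfy $3\,DA/A=2\,DB/B$, and such a $D$ is determined by $DA/A$. This function is regular at infinity. Its poles are simple, and a comparison of residues shows that they occur only at common zeros of $A$ and $B$ with multiplicities in the ratio $2:3$. So the kernel has dimension at most $1+\min(m/2,n/3)$. The image has dimension at most $k+1$. This contradicts \eqref{eqd}.
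\end{proof}

\begin{notation}
From now on let $P=(x,y)\in E(K(t))$ have infinite order, and put $z=x/y$ and $s=1/t$. Since $E$ is nonconstant, $P$ is algebraic over $\Q(w)$.

Let $F$ be a base field containing $F_A=\Q(M,A)$, and put $L=F(w,P)$. Let $T_F$ be the $\oL$-vector space of $F$-derivations of $\oL$. Its dimension is $d(F)=\trdeg L/F$. Derivations act on rational functions and power series through their coefficients, and $D\mapsto DB$ is injective. We write $df\wedge dg$ for the form $(D_1,D_2)\mapsto D_1f\,D_2g-D_1g\,D_2f$ on $T_F$. Put $\omega=dx\wedge dy$.
\end{notation}

Differentiating the equation of $E$ gives
\begin{equation}\label{eqOmega}
2y\,\omega=dx\wedge dB,\qquad (x^3-Ax-2B)\,\omega=y^2\,dB\wedge dz.
\end{equation}

\begin{lemma}\label{lemForm}
The values of $\omega$ are polynomials in $t$. If $D_1,D_2$ are contracting derivations over $F$ at a place $v$, then all coefficients of $\omega(D_1,D_2)$ are $\preceq M_v^{5/2}$.
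\end{lemma}
\begin{proof}
At a finite point where $x$ is regular, so are $Dx$ and $Dy$. At a finite pole of $x$, both $z$ and $y^2/(x^3-Ax-2B)$ are regular. So the first claim follows from \eqref{eqOmega}. By linearity it also holds for derivations with values in $\Omega_v$.

The $D_i$ remain contracting for the Gauss valuation on $\oL(t)$, for which $A\preceq M_v^2$ and $B\preceq M_v^3$. If $x\preceq M_v$, then $y\preceq M_v^{3/2}$ and $\omega(D_1,D_2)\preceq xy\preceq M_v^{5/2}$. Otherwise $y^2$ and $x^3$ have the same value, and \eqref{eqOmega} gives $\omega(D_1,D_2)\preceq xB/y\preceq M_v^{5/2}$.
\end{proof}

The next lemma plays the role of the infinitesimal Noether-Lefschetz bound in \cite{Cox}.

\begin{lemma}\label{lemDim}
Suppose that $\omega=t^NU\,df\wedge dg$ on $T_F$, where $f,g,U\in L[[s]]$ and $D\mapsto Df$ is injective. If $\omega\neq0$ on $T_F$, then $d(F)\le N+2$.
\end{lemma}
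\begin{proof}
The pairs $(Df,Dg)$ form a subspace $W\subset\oL[[s]]^2$ of dimension $d=d(F)$. After a change of basis of $\oL[[s]]^2$, the subspace $W_0$ on which the second coordinate vanishes has dimension $d_0\ge1$. We have $d_0<d$ since $\omega\ne0$. Now $W_0$ contains a nonzero vector of order at least $d_0-1$. Also $W$ contains a vector whose second coordinate is nonzero of order at least $d-d_0-1$. So $\omega$ takes a nonzero value of degree at most $N-(d-2)$, and this value is a polynomial.
\end{proof}

\begin{lemma}\label{lemCurve}
Suppose that $\omega=0$ on $T_F$ and that $d=d(F)\ge1$. Then there is an integer $\ell\geq2$ with
\[\delta(w/F)\le3d/\ell\qquad\text{and}\qquad\ell(d-1)\le n.\]
If $\ell=2$ and $d\ge2$, then $B=c+\gamma\xi^2$ with $c,\gamma\in\oF(t)$ and $\xi\in\oL(t)$, such that $x,y\in\oF(t)(\xi)$ and $\gamma(D\xi)^2$ is a polynomial of degree at most $n$ for every $D\in T_F$.
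\end{lemma}
\begin{proof}
We may assume that $F$ is algebraically closed in $L$. Since $\omega=0$ and $d\geq1$, the field $F(t)(x,y)$ is the function field of a smooth projective geometrically irreducible curve $\cC/F(t)$, and $B$ is a nonconstant function on $\cC$. Let $\ell$ be its degree. Over $\overline{F(t)}$, the rational elliptic surface $Y^2=X^3+AX+T$ has a fiber of type $II^*$ at $T=\infty$. So it has no nonzero section, and $\ell\ge2$.

Let $G(t;T,X)$ be the absolutely irreducible relation between $B$ and a primitive element of $F(t)(x,y)$ over $F(t)(B)$. For all but finitely many $\tau\in\Z$, the polynomial $G(\tau;T,X)$ is absolutely irreducible of degree $\ell$ in $X$, and $G(\tau;B(\tau),X)$ has a root in $K$. Then $\delta(B(\tau)/F)\le3/\ell$ by Lemma~\ref{lemKnown}(2). Some $d$ of the values $B(\tau)$ form a transcendence basis of $L/F$. This proves the first inequality.

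Now let $d\geq2$. We claim that $\cC$ has genus zero and that $B$ has a single pole on $\cC$. By specializing $P$ we see that $\cC$ has an $\oF(t)$-point. If the genus is positive, embed $\cC$ in its Jacobian, and let $J_0$ be the $\oF(t)/\oF$-trace of the Jacobian. By the Lang-N\'eron theorem \cite{Con}, $P$ is the sum of an $\oF(t)$-point and a point $a\in J_0(\oL)$. Then $\oF(a)$ has transcendence degree one over $\oF$ and contains the coefficients of $B$. Hence $d=1$.

If the genus is zero and $B$ has two poles, choose a coordinate $\lambda$ on $\cC$ with its zero and pole there. It is defined over a finite extension $F_1$ of $\oF(t)$. Both $\lambda$ and $\lambda^{-1}$ are integral over $F_1[B]$, and $B$ is a polynomial in $t$. So on the curve with function field $F_1$, the zeros and poles of $\lambda(P)$ are $\oF$-points. Hence $\lambda(P)\in aF_1$ for some $a\in\oL$, and again $d=1$. This proves the claim.

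Thus $\oF(t)(x,y)=\oF(t)(\xi)$ and $B=\gamma\prod_{i=1}^\ell(\xi-\xi_i)$, with $\gamma\in\oF(t)$ and $\xi_i\in\overline{F(t)}$. Outside $\Ps^1(\oF)$ the functions $\gamma$, $\xi$ and $D\xi$ are regular. At a point of $\Ps^1(\oF)$, expand the $\xi_i$ as Puiseux series over $\oF$. Then $D\xi=D(\xi-\xi_i)$ has order at least that of $\xi-\xi_i$. So $\gamma(D\xi)^\ell$ has order at least that of $B$, and is therefore a polynomial of degree at most $n$. The $D\xi$ form a vector space of dimension $d$, so they have $d$ distinct degrees. Hence $\ell(d-1)\le n$. For $\ell=2$ complete the square.
\end{proof}

\begin{remark}\label{rmkA2}
In the last case put $\eta=\sqrt\gamma\,\xi$, so that $B=c+\eta^2$. Suppose that $4A^3+27c^2\ne0$, and let $e_1,e_2,e_3$ be the roots of $X^3+AX+c$. Over $\overline{F(t)}$, the equation $Y^2=X^3+AX+c+\eta^2$ defines a rational elliptic surface over the $\eta$-line. Its only reducible fiber has type $IV^*$. Its Mordell-Weil group is thus the lattice $A_2^*$ \cite{SS}, which is generated by the sections $Q_i=(e_i,\eta)$ subject to $Q_1+Q_2+Q_3=0$. In particular $P$ is an integral combination of the $Q_i$.
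\end{remark}

\section{Cowan's conjecture}\label{secCow}

We keep the notation of Section~\ref{secFam}. Define $b\ge0$ by
\[\deg(4A^3+27B^2)=12\kappa-b.\]
Note that $b=0$ unless $3m=2n$. Until the end of the proof of Proposition~\ref{prpMain} we assume that one of the following holds.
\begin{enumerate}
\item[(a)] $\kappa\notin\Z$. Then the fiber at $t=\infty$ is additive.
\item[(b)] $\kappa\in\Z$ and $b=0$. Then the fiber at $t=\infty$ is the elliptic curve $E_\infty$ given by $y^2=x^3+A_{4\kappa}x+B_{6\kappa}$, where $A_i$ and $B_i$ are the coefficients of $t^i$.
\end{enumerate}
After replacing $P$ by a multiple, either $\deg x>2\kappa$, or (b) holds and $P$ meets $E_\infty$ in a point $P_\infty=(x_0,y_0)$ with
\[x_0y_0(x_0^3-A_{4\kappa}x_0-2B_{6\kappa})\ne0.\]
In the first case we put $P_\infty=O$. In both cases $\deg x=2e$ and $\deg y=3e$ for an integer $e\ge\kappa$, and $z=t^{-e}(z_0+z_1s+\cdots)$. By \eqref{eqOmega},
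\[\omega=U\,dB\wedge dz,\]
where $U\in L[[s]]$ has a nonzero constant term $u\in\Q(A_{4\kappa},B_{6\kappa},P_\infty)$. If $P_\infty=O$ then $u=1$. From Lemma~\ref{lemDim} we obtain
\begin{equation}\label{eqFA}
d(F_A)\le n-e+2\qquad\text{if $\omega\neq0$ on $T_{F_A}$.}
\end{equation}

Let $F_0$ be generated over $F_A$ by $B_n,\dots,B_{n-b}$ and $P_\infty$. It contains $u$ and the leading coefficient $\Delta_0$ of $4A^3+27B^2$.

\begin{lemma}\label{lemInt}
Any finitely many of the $z_i$ are $S$-integers for some set $S$ defined over $F_0$.
\end{lemma}
\begin{proof}
Let $R=\Q[w,A_m^{-1},\Delta_0^{-1}]$, with $x_0$ and $y_0^{\pm1}$ adjoined if $P_\infty\ne O$. It suffices to show that the $z_i$ are integral over $R$. So let $\cO\supset R$ be a discrete valuation ring of $\Q(w,P)$. We have to show that $z_i\in\cO$. Substitute $t=\sigma^{-12}$ and multiply $x$ and $y$ by $\sigma^{24\kappa}$ and $\sigma^{36\kappa}$. This gives a Weierstrass equation over $\cO[[\sigma]]$ whose discriminant is $\sigma^{12b}$ times a unit.

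If $b=0$, this is an elliptic curve over a regular ring. So $P$ extends to a section \cite[8.4, Corollary 6]{BLR}. At the closed point this section is either the origin or has $y\ne0$. Hence $x/y\in\cO[[\sigma]]$.

If $b>0$, then $P_\infty=O$. After completing and extending $\cO$, the curve is a Tate curve whose parameter is $\sigma^{12b}$ times a unit. The punctured Berkovich disc $0<|\sigma|<1$ is contractible. So $P$ lifts under the Tate uniformization to an analytic function $\lambda$ without zeros, which we may choose to extend with $\lambda(0)=1$. Such a function lies in $1+\sigma\cO[[\sigma]]$. Since $x/y$ is a power series in $\lambda-1$ over $\cO[[\sigma]]$, it lies in $\cO[[\sigma]]$.
\end{proof}

Put $\beta'=\max\{\frac54(n-\kappa),\frac32n-\frac52\kappa\}+7$.

\begin{proposition}\label{prpMain}
Suppose that $\omega\ne0$ on $T_{F_A}$. In case \textup{(b)} suppose also that $E_\infty$ has rank $o(\log M)$. Then $\delta(w/F_A)\le\beta'$.
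\end{proposition}
\begin{proof}
The coefficients $B_i$ with $i>n-b$ are algebraic over $F_A$. So by Lemma~\ref{lemKnown}(3), passing from $F_A$ to $F_0$ raises $\delta$ by at most $3$.

\emph{Step 1: the procedure.} We enlarge $F_0$ step by step. At each stage we have a base field $F$, series $f=\sum f_is^i$ and $g=\sum g_is^i$, and an integer $N$, such that
\begin{equation}\label{eqState}
\omega=t^NU\,df\wedge dg\quad\text{on }T_F.
\end{equation}
The $f_i$ are the coefficients of $B$ that have not yet been adjoined, in descending order. We also have a set $S$ defined over $F$, such that $u$ is an $S$-unit and the finitely many $g_i$ that will be used are $S$-integers. We start with
\[F=F_0,\qquad f_i=B_{n-b-1-i},\qquad g=t^ez,\qquad N=n-b-1-e,\]
and take $S$ from Lemma~\ref{lemInt}. As long as $\omega\ne0$ on $T_F$ we do one of the following.
\begin{itemize}
\item If $(f_0,g_0)$ is nondegenerate over $F$, we adjoin it to $F$. We replace $f$ by $(f-f_0)/s$ and $g$ by $(g-g_0)/s$. Then $N$ drops by $2$, and $S$ is unchanged.
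\item If $(f_0,g_0)$ is degenerate, we adjoin the coefficients of the corresponding line. If the line is $f_0=c$, we replace $f$ by $(f-c)/s$. If it is $g_0=\theta f_0+c$, we replace $g$ by $(g-\theta f-c)/s$ and enlarge $S$ so that $\theta$ is an $S$-integer. Then $N$ drops by $1$, and $\delta(F)$ is unchanged.
\end{itemize}
The values of $\omega$ are polynomials, so the procedure stops at the latest when $N<0$. Let $r$ be the number of nondegenerate steps and $r'$ the number of degenerate steps.

\emph{Step 2: the growth of $\delta(F)$.} The left sides of \eqref{eqA} and \eqref{eqB} are the coefficients of $t^N$ and $t^{N-1}$ in \eqref{eqState}. So by Lemma~\ref{lemForm} we may apply Proposition~\ref{prpStep} at every nondegenerate step.

Consider a maximal run of consecutive nondegenerate steps. Let $\rho_i$ be the value of $\rho(f_0/F)$ at its $i$-th step. Since $f_0$ is an integer of size $O(M^3)$, we have $\rho_i\le3$. Put $\phi_0=0$ and $\phi_i=\max(0,\rho_i-\frac52)\le\frac12$. The $i$-th step raises $\delta(F)$ by at most
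\[\tfrac52+\phi_i-\phi_{i-1}.\]
This follows from Proposition~\ref{prpStep}(1) if $\phi_{i-1}=0$, and from Proposition~\ref{prpStep}(2) otherwise. There are at most $r'+1$ runs. Hence the final field $F$ satisfies
\begin{equation}\label{eqTotal}
\delta(w/F_A)\le\tfrac72+\tfrac52r+\tfrac12r'+\delta(w/F).
\end{equation}

Put $d=d(F)$. We claim that
\begin{equation}\label{eqI}
2r+r'+d\le n-e+2.
\end{equation}
If no step was taken, this follows from \eqref{eqFA}. Otherwise the last step lowers $d(F)$, because it makes $\omega$ vanish. It lowers $N$ by at most $2$. Lemma~\ref{lemDim}, applied before this step, gives $d\le N+3$ for the final value $N=n-b-1-e-2r-r'$. This implies \eqref{eqI}.

\emph{Step 3: the remaining parameters.} If $d\ge1$ we apply Lemma~\ref{lemCurve}. If $d\le1$ or $\ell\ge3$, then $\delta(w/F)\le\frac54d+\frac14$. So \eqref{eqTotal} and \eqref{eqI} give
\[\delta(w/F_A)\le\tfrac{15}4+\tfrac54(n-e+2)\le\beta'.\]

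Suppose now that $\ell=2$ and $d\ge2$, and use the notation of Remark~\ref{rmkA2}. Extend the degree in $t$ to the algebraic closure of $L(t)$. We claim that
\begin{equation}\label{eqEta}
e':=4\kappa-\tfrac b2-\deg\eta\le e.
\end{equation}
This is clear if $e'\le\kappa$. So let $e'>\kappa$, that is, $2\deg\eta<6\kappa-b$. Then $4A^3+27c^2$ has degree $12\kappa-b$. The roots $e_i$ have degree at most $2\kappa$. Hence $3e_i^2+A$, which is a product of two of their three differences, has degree at least $4\kappa-\frac b2$. It follows that
\[x(2Q_i)=\left(\frac{3e_i^2+A}{2\eta}\right)^2-2e_i\]
has degree at least $2e'$. The points with $\deg x\ge2e'$, together with $O$, form a subgroup of the formal group at $t=\infty$. So $\deg x(2P)\geq2e'>2\kappa$. This excludes $P_\infty\ne O$, because $y_0\ne0$. Hence $P$ lies in the formal group and $\deg x(2P)=\deg x(P)=2e$. This proves \eqref{eqEta}.

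Every $(D\eta)^2$ is a polynomial, and the $D\eta$ form a vector space of dimension $d$. So $\deg D\eta\geq d-1$ for some $D\in T_F$. On the other hand $2\eta\,D\eta=DB$ has degree at most $n-b-1-r$. Together with \eqref{eqEta} this gives
\[r+d\le n+e-4\kappa.\]
Combining this with \eqref{eqTotal}, \eqref{eqI} and $\delta(w/F)\le\frac32d$, we get
\[\delta(w/F_A)\le\tfrac72+(2r+r'+d)+\tfrac12(r+d)\le\tfrac{11}2+\tfrac32n-2\kappa-\tfrac e2\le\beta'.\qedhere\]
\end{proof}

To bound the size of a set of curves by $M^{h+\eps}$, it suffices to prove $\delta(w)\le h$ for every sequence $M_\nu$ and every choice of curves $w_\nu$ in that set. Indeed, if the bound fails along some sequence, then the ultraproduct of the sets contains a $w$ with $\delta(w)>h$. We always have $\delta(A)\le2m+2$. The lower bounds in Theorems~\ref{thmMain} and~\ref{thmExc} are proved in Example~\ref{exLow}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thmMain}]
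If $j$ is constant, then $3m=2n$, and $B$ is determined by $A$ and $B_n$. So $\delta(w)\le2m+5\le2m+2+\beta'$. Assume that $j$ is nonconstant. Using $k\le(n+5)/6$ if $\kappa=n/6$, and $k\le(m+3)/4$ if $\kappa=m/4$, one finds
\[3k+\min(\tfrac32m,n)+\tfrac{13}2\le2m+2+\beta'.\]
So by Proposition~\ref{prpBounded} we may assume that the point $P$ exists.

Since $(m,n)$ is not exceptional, either (a) holds, or $4\mid m$ and $3m>2n$. In the second case (b) holds and $E_\infty$ is $y^2=x^3+A_mx$. By descent via $2$-isogeny its rank is at most twice the number of primes dividing $2A_m$, which is $o(\log M)$.

If $\omega\ne0$ on $T_{F_A}$, then $\delta(w/F_A)\le\beta'$ by Proposition~\ref{prpMain}. If $\omega=0$ on $T_{F_A}$, then $\delta(w/F_A)\le\frac32(\lfloor n/2\rfloor+1)$ by Lemma~\ref{lemCurve}. Hence $\delta(w)\le2m+2+\beta$. Finally $\beta\le\frac{13}{12}n+7$, because $\kappa\ge n/6$.
\end{proof}

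\begin{proof}[Proof of Theorem~\ref{thmAsy}]
Here $\kappa=m/4>n/6$. If $B=\xi^2$ with $\xi\in\Z[t]$, then twice the point $(0,\xi)$ has $x=A^2/(4B)$. This has degree greater than $2\kappa$, so the point has infinite order. Since $\mu$ is multiplicative, the number of these curves is the stated main term. It is $\asymp M^{2m+2+\frac34n+\frac32}$.

It remains to show that $\delta(w)\le2m+2+\frac34n$ if $B$ is not a square. The hypothesis on $m$ gives $\beta'\le\frac34n$. By the previous proof we may assume that $P$ exists and that $\omega=0$ on $T_F$, where $F=F_A$. By Lemma~\ref{lemCurve} we may further assume that $d(F)=n/2+1$ and $\ell=2$, so that $\delta(w/F)\le\frac34n+\frac32$. If the coefficients of $A$ are algebraically dependent over $\Q$, then $\delta(A)\le2m$ and we are done. So assume that they are independent. We will show that $B$ is a square.

Rescale $\xi$ so that $\gamma$ is a monic squarefree polynomial. Then every $D\xi$ is a polynomial with $\deg\gamma+2\deg D\xi\le n$. These polynomials form a space of dimension $n/2+1$. So $\gamma=1$, and all polynomials of degree at most $n/2$ occur. From $DB=2\xi\,D\xi$ we see that $\xi$ is a polynomial of degree at most $n/2$. Hence $c$ is a polynomial of degree at most $n$, and $4A^3+27c^2\ne0$.

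The Galois group of $X^3+AX+c$ over $\oF(t)$ permutes the $Q_i$ of Remark~\ref{rmkA2} and fixes $P$. It is therefore not transitive, and some root $e_1$ lies in $\oF[t]$. Suppose that such a root is nonzero. Then $e_1^2+A=-c/e_1$ has degree less than $m$. So $\deg e_1=m/2$, and $e_1^2+A$ is zero or has degree at most $n-m/2$. Then $A$ depends on at most $\max(m/2+1,n+2)\le m$ parameters, a contradiction.

Hence $c=0$ and the two nonzero roots are conjugate. So $P$ is a nonzero multiple of $(0,\xi)$, where $\xi^2=B$. If $\xi\notin K(t)$, then conjugation over $K(t)$ sends $P$ to $-P$, which is impossible. Thus $B$ is a square.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thmExc}]
Here $\kappa=k=n/6$. As before we may assume that $j$ is nonconstant and that $P$ exists. Choose $t_0\in\Z$ at which $AB(4A^3+27B^2)$ does not vanish. Replace $(A,B)$ by
\[\left(t^{4\kappa}A(t_0+1/t),\ t^{6\kappa}B(t_0+1/t)\right).\]
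This multiplies the heights by a bounded factor, and it does not change $n$, $\kappa$ or $\delta(w/F_A)$. Now (b) holds.

If $\omega=0$ on $T_{F_A}$, then $\delta(w/F_A)\le\frac34n+\frac32$ by Lemma~\ref{lemCurve}. Otherwise $d(F_A)\le\frac56n+2$ by \eqref{eqFA}. Adjoin $d(F_A)-1$ coefficients of $B$ which are algebraically independent over $F_A$. Over the resulting field we have $d=1$ and $\omega=0$. So Lemma~\ref{lemCurve} gives $\delta(w/F_A)\le\frac52n+\frac92$, which is the unconditional bound.

Under the Rank Hypothesis $E_\infty$ has rank $o(\log M)$, and Proposition~\ref{prpMain} gives $\delta(w/F_A)\le\beta'$ instead.
\end{proof}

We finish with a family that gives the lower bounds. Here $M$ is again a large real number.

\begin{example}\label{exLow}
Let $3m\le2n$ and $n\ge3$. Then $k=\lceil n/6\rceil$, $n\geq3k$ and $m\le n-2k+1$. Put $\lambda=t^{m-k}$ if $m=n-2k+1$, and $\lambda=0$ otherwise. Let
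\[A=2t^m+a,\qquad x=t^{2k}+x_1,\qquad y=t^{3k}+\lambda+y_1,\qquad B=y^2-x^3-Ax,\]
where $a,x_1,y_1\in\Z[t]$ have degrees at most $m-1$, $n-4k$, $n-3k$ and coefficients bounded by $cM^2$, $cM$, $cM^{3/2}$. The terms of $B$ of degree greater than $n$ cancel. For a small constant $c>0$ we have $\mu(A)<M^2$ and $\mu(B)<M^3$.

Outside a proper closed subset of the parameter space, $B$ has degree $n$, the $j$-invariant is nonconstant, and $(x,y)$ has infinite order. For $6\nmid n$ the last assertion holds because $\deg x>2\kappa$. For $6\mid n$ the values $A(0),x(0),y(0)$ are arbitrary, so it follows by specializing at $t=0$ and using Mazur's bound on torsion.

The map $(A,x,y)\mapsto(A,B)$ has finite fibers over the pairs with nonconstant $j$, and by B\'ezout's theorem their size is bounded. Since $k\le(n+5)/6$, we obtain
\[N_{m,n}(M)\gg M^{2m+(n-4k+1)+\frac32(n-3k+1)}\ge M^{2m+\frac{13}{12}n-5}.\]
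\end{example}

\end{document}
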